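\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
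\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Gm}{\mathbb{G}_{\mathbf{m}}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\coh}{\mathrm{coh}}
\newcommand{\fg}{\mathrm{fg}}
\newcommand{\bc}{\mathrm{bc}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{odd}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sHom}{\mathcal{H}\mathit{om}}
\newcommand{\kos}{/\!\!/}
\newcommand{\rcap}{\mathbin{\overset{R}{\cap}}}

\begin{document}

\title[Linear Koszul duality in arbitrary length]{Linear Koszul duality in arbitrary length --\\ Fourier inversion and coherent sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The linear Koszul duality of Mirkovi\'c and Riche relates graded dg-modules, with weights bounded on one side, over the symmetric algebras of a finite complex of vector bundles and of its shifted dual. We prove that their functor is an equivalence between the whole coderived categories, with no internal grading and no boundedness condition, over any algebraic stack, and that it preserves coherent modules over a Noetherian base. For ordinary derived categories we determine exactly when the duality preserves finite generation of cohomology. This was known to hold for complexes in degrees $-1$ and $0$. It holds in every length in positive characteristic, and it can fail in characteristic zero.
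\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Linear Koszul duality}

Let $\cX$ be a finite complex of vector bundles on a scheme $X$, and set
\[
\cT=\Sym(\cX), \qquad \cS=\Sym(\cX^\vee[-1]).
\]
For a $\cT$-dg-module $\cM$, let $\sF(\cM)$ be $\cS\otimes\cM$ with its Koszul differential. The main theorem of \cite{MR2} says that $\sF$ is an equivalence between the derived categories of dg-modules which carry an internal grading, or \emph{weight}, bounded above. A contravariant version $K_\Omega$ exists when $X$ is \emph{nice}, that is, separated, Noetherian, of finite dimension and endowed with a dualizing complex $\Omega$.

Two restrictions limit these results. The bound on weights usually excludes the free module $\cT$ from the covariant equivalence. And the contravariant one is shown to preserve finitely generated modules only when $\cX$ lives in degrees $-1$ and $0$. Our main result removes both restrictions, along with the internal grading. It uses Positselski's coderived category $\cD^\co$, of which the derived category is a quotient. We call a dg-module \emph{coherent} if its underlying graded module is locally finitely generated.

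\begin{thmA}[Theorems~\ref{thm:inversion} and~\ref{thm:coherent}]
Let $\cX$ be a finite complex of vector bundles, in arbitrary degrees, on a scheme or an algebraic stack $X$. With or without internal grading, $\sF$ induces an equivalence
\[
\cD^\co(\cT)\xrightarrow{\ \sim\ }\cD^\co(\cS).
\]
Up to twisting by a graded line bundle, its inverse is $\cN\mapsto\cT\otimes\cN$ with the opposite Koszul differential. If $X$ is Noetherian, both functors send coherent dg-modules to objects isomorphic to coherent dg-modules.
\end{thmA}

The inverse functor in \cite{MR2} is $\cT^\vee\otimes(-)$. Replacing it by $\cT\otimes(-)$ makes the two sides symmetric, and the theorem becomes a Fourier inversion formula. We prove it also for $2$-periodic complexes, and in the presence of an affine-linear curvature.

\subsection{Finiteness in ordinary derived categories}

We then return to the equivalence $K_\Omega$ itself. Let $\cD^\fg(\cT)$ be the full subcategory of the graded derived category consisting of objects whose cohomology is locally finitely generated over $\cH(\cT)$. Let $d^\ev:\cX^\ev\to\cX^\od$ be the part of the differential which starts in even degrees.

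\begin{thmB}[Theorems~\ref{thm:models} and~\ref{thm:fg}]
Let $X$ be nice, and let $\cX$ be a finite complex of vector bundles in non-positive degrees.
\begin{enumerate}
\item $K_\Omega$ and its inverse preserve the property of being quasi-isomorphic to a coherent dg-module.
\item $K_\Omega$ restricts to an equivalence $\cD^\fg(\cT)\cong\cD^\fg(\cS)^\op$ if and only if $\cH(\cT)$ and $\cH(\cS)$ are locally finitely generated $\cO_X$-algebras.
\item This is so if a positive integer kills $d^\ev$, or if $X$ is a $\Q$-scheme and $\operatorname{coker}(d^\ev)$ is locally free. If $X$ is reduced and connected, there is no other case.
\end{enumerate}
\end{thmB}

For complexes in degrees $-1,0$ one has $d^\ev=0$, and we recover \cite[Proposition~1.8.2]{MR2}. By Theorem~B that proposition holds in every length in characteristic $p$, but it already fails for a complex in degrees $-2,-1$ on $\mathbb{A}^1_\Q$.

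\subsection{Relation with earlier work}

The closest generalization of \cite{MR2} that we know is due to Hisamichi \cite{Hs}. Over a Noetherian scheme over a field he allows complexes of infinite length, and he removes the internal grading when $\cX$ lives in negative degrees. His modules are cohomologically bounded below. Chen \cite{Ch} proves $\Gm$-equivariant ind-coherent versions over smooth stacks in characteristic zero, with one side completed along the zero section. We do not treat complexes of infinite length. Nor do we reprove the bounded equivalences of \cite{MR2}: Theorem~A is independent of them, while Theorem~B uses them.

Several special cases of Theorem~\ref{thm:inversion} are known. When $\cX$ is purely even or purely odd, one of the two algebras is finite over $\cO_X$, and the theorem is a form of the duality of \cite{BGG,Po}. With curvature, this case is essentially \cite[Theorem~H.3.4]{AG}, and it is closely related to the theorems of Isik \cite{Is} and Hirano \cite{Hr}. When $\cT$ is the de Rham complex of a vector space, an equivalence as in Theorem~A can be obtained from the Fourier transform of $D$-modules and the $\Omega$--$D$ duality of \cite{Ka} and \cite[Appendix~B]{Po}. To our knowledge the general case, where both algebras are infinite over $\cO_X$ and the ranks of the differentials vary, is new.

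Our proofs borrow several ideas. The line bundle in Theorem~A comes from the description of the Berezinian by a Koszul complex \cite[Chapter~3]{Ma}. Lemma~\ref{lem:trunc} is a variant of Deligne's d\'ecalage \cite[\S1.3]{De}. We use it to truncate a Koszul complex beyond the regularity of a module, in the spirit of \cite{EFS}. The ``if'' part of Theorem~B(2) is analogous to the theorem of Greenlees and Stevenson \cite{GS} on algebras augmented over a field which admit a Noether normalization. It relies on a standard criterion for finite generation, found for instance in \cite{Pl}.

\subsection{Notation}

Unadorned tensor products are over $\cO_X$, and the Koszul sign rule is in force. A graded vector bundle has finitely many non-zero components, each of constant finite rank. We set $\Sym(\cX)=\mathrm{S}(\cX^\ev)\otimes\bigwedge(\cX^\od)$, so that odd elements have square zero in every characteristic. We write $\cH(\cM)$ for the total cohomology of $\cM$.

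When weights are present, $\cM_j$ is the component of weight $j$, duals are taken weight by weight, and $\cX$ has weight $1$. In \cite{MR2} it has weight $2$, which only replaces each category by two copies of itself. Algebraic stacks are understood as in \cite{LMB}, and on a stack ``locally'' refers to the smooth topology.

\section{Linear Koszul duality for coderived categories}

\subsection{Koszul pairs}
\label{ss:pairs}

In this section $X$ is a scheme or an algebraic stack. All sheaves are graded by an abelian group $\Gamma$, endowed with a parity homomorphism $\Gamma\to\Z/2$ and an odd element, denoted $1$. The main examples are $\Z$, $\Z/2$, and $\Z^2$ (cohomological degree and weight).

Let $\cX$ be a graded vector bundle and let $\cY=\cX^\vee[-1]$. If $(x_\alpha)$ is a local homogeneous basis of $\cX$, the dual basis $(y_\alpha)$ of $\cY$ satisfies $\deg y_\alpha=1-\deg x_\alpha$. Set
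\[
\cT=\Sym(\cX),\qquad \cS=\Sym(\cY),\qquad e=\sum_\alpha y_\alpha\otimes x_\alpha\in\cS\otimes\cT .
\]
The section $e$ does not depend on the basis. It has degree $1$, so $e^2=0$.

\begin{defin}
A structure of \emph{Koszul pair} on $(\cT,\cS)$ consists of
\begin{enumerate}
\item $\cO_X$-linear derivations $d$ of $\cT$ and $\cS$, of degree $1$ and square zero, such that $d\cX\subset\cO_X\oplus\cX$ and $d\cY\subset\cO_X\oplus\cY$;
\item closed global sections $h_\cT$ of $\cO_X\oplus\cX$ and $h_\cS$ of $\cO_X\oplus\cY$, of degree $2$, such that in $\cS\otimes\cT$ we have
\begin{equation}
\label{eq:MC}
d(e)=h_\cS\otimes1-1\otimes h_\cT .
\end{equation}
\end{enumerate}
\end{defin}

The definition is symmetric under exchanging $\cT$ with $\cS$ and $e$ with $-e$.

\begin{example}
\label{ex:pairs}
(1) Let $\cX$ be a complex. Define the differential of $\cY$ by $(dy)(x)=(-1)^{|y|}y(dx)$, as in \cite[\S1.2]{MR2}. Viewed as a map $\cX\to\cX$, the element $d(e)$ sends $x$ to $(-1)^{|x|}dx+(-1)^{1-|x|}dx=0$. So we obtain a Koszul pair with $h_\cT=h_\cS=0$. This is the setting of Theorem~A.

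(2) Let $\sigma$ be a section of a vector bundle $\cE$, and let $\cT=\Sym(\cE^\vee[1])$ be its Koszul algebra, with $h_\cT=0$. It forms a Koszul pair with $\cS=\Sym(\cE[-2])$, where $d=0$ and $h_\cS=\sigma$.
\end{example}

For the rest of the section we fix a Koszul pair.

\subsection{Reminder on coderived categories}
\label{ss:coderived}

We follow \cite{Po}. Let $\cA$ be $\cT$ or $\cS$. By an \emph{$\cA$-dg-module} we mean a quasi-coherent graded $\cA$-module, with an $\cO_X$-linear endomorphism of degree $1$ which satisfies the Leibniz rule and whose square is multiplication by $h_\cA$. These objects form an abelian category with exact direct sums, and their homotopy category is triangulated.

The \emph{coacyclic} dg-modules form the smallest triangulated subcategory of the homotopy category which is closed under direct sums and contains the totalizations of short exact sequences. The Verdier quotient by this subcategory is $\cD^\co(\cA)$. Short exact sequences give distinguished triangles in $\cD^\co(\cA)$. If $h_\cA=0$, coacyclic dg-modules are acyclic, and the derived category $\cD(\cA)$ is the quotient of $\cD^\co(\cA)$ by the acyclic objects.

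We will use the following observation. If $\cN$ is the union of dg-submodules $0=\cN_0\subset\cN_1\subset\cdots$ with contractible successive quotients, then $\cN$ is coacyclic. Indeed, each $\cN_i$ is coacyclic by induction, and there is an exact sequence
\[
0\to\bigoplus_i\cN_i\to\bigoplus_i\cN_i\to\cN\to0 .
\]

\subsection{The functors on the level of dg-modules}

For a $\cT$-dg-module $\cM$ and an $\cS$-dg-module $\cN$ we set
\[
\sF(\cM)=(\cS\otimes\cM,\ d+e),\qquad \sG(\cN)=(\cT\otimes\cN,\ d-e).
\]
Here $d$ is the tensor product differential, and $e$ acts through the $\cS\otimes\cT$-module structure. By \eqref{eq:MC}, on $\cS\otimes\cM$ we have
\[
(d+e)^2=h_\cT+d(e)+e^2=h_\cS .
\]
Thus $\sF(\cM)$ is an $\cS$-dg-module, and by symmetry $\sG(\cN)$ is a $\cT$-dg-module. Both constructions are dg-functors which preserve short exact sequences and direct sums. Hence they induce triangulated functors between the coderived categories. In Example~\ref{ex:pairs}(1) with $\Gamma=\Z^2$, the functor $\sF$ is the functor $\mathscr{A}$ of \cite[\S1.2]{MR2}.

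\subsection{Truncation along a filtration}
\label{ss:trunc}

Let $(\cN,\partial)$ be an $\cA$-dg-module. Suppose given quasi-coherent graded $\cA$-submodules
\[
0=G_{-1}\subset G_0\subset G_1\subset\cdots,\qquad \bigcup_jG_j=\cN,\qquad \partial G_j\subset G_{j+1}.
\]
Then $\partial$ induces maps $\gr\partial:G_j/G_{j-1}\to G_{j+1}/G_j$. They form a complex, because $\partial^2G_j=h_\cA G_j\subset G_j$. Let $H^j$ be its cohomology at $G_j/G_{j-1}$, and set
\[
Z_j=G_j\cap\partial^{-1}(G_j),\qquad B_j=G_j+\partial G_j .
\]

\begin{lem}
\label{lem:trunc}
\begin{enumerate}
\item $B_{j-1}\subset Z_j\subset B_j$ are dg-submodules of $\cN$. We have $Z_j/B_{j-1}=H^j$, and $B_j/Z_j$ is contractible.
\item Let $m\geq-1$. If $H^j=0$ for $j>m$, then $Z_m\to\cN$ is an isomorphism in $\cD^\co(\cA)$.
\item Let $m\geq 0$. If $H^j=0$ for $j<m$, then $Z_m\to Z_m/B_{m-1}$ is an isomorphism in $\cD^\co(\cA)$.
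\end{enumerate}
\end{lem}

\begin{proof}
(1) The Leibniz rule shows that $Z_j$ and $B_j$ are stable under $\cA$. They are stable under $\partial$ because $\partial^2G_j\subset G_j$. As $B_{j-1}$ is $\partial$-stable and contained in $G_j$, it is contained in $Z_j$. The cocycles and coboundaries in $G_j/G_{j-1}$ are $Z_j/G_{j-1}$ and $B_{j-1}/G_{j-1}$, so $Z_j/B_{j-1}=H^j$.

Consider the graded submodule $P=G_j/Z_j$ of $B_j/Z_j$. By the definition of $Z_j$, a section $p$ of $P$ with $\partial p\in P$ is zero. Hence $\partial$ is injective on $P$, and $B_j/Z_j=P\oplus\partial P$ as an $\cO_X$-module. Define $k(p+\partial p')=p'$. The identity
\[
a\,\partial p'=(-1)^{|a|}\bigl(\partial(ap')-d(a)p'\bigr)
\]
shows that $k$ is an odd $\cA$-linear map. Finally,
\[
(\partial k+k\partial)(p+\partial p')=\partial p'+k(\partial p+h_\cA p')=\partial p'+p .
\]

(2) For $j\geq m$ we have $Z_{j+1}=B_j$, so $Z_{j+1}/Z_j$ is contractible. The $Z_j$ exhaust $\cN$. By \S\ref{ss:coderived}, $\cN/Z_m$ is coacyclic.

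(3) For $0\leq j<m$ we have $Z_j=B_{j-1}$, so $B_j/B_{j-1}$ is contractible. Since $B_{-1}=0$, the dg-module $B_{m-1}$ is coacyclic.
\end{proof}

\subsection{The inversion formula}

Consider the graded line bundle
\[
\cL=\textstyle\bigwedge^{\mathrm{top}}(\cY^\od)\otimes\bigwedge^{\mathrm{top}}(\cX^\od),
\]
with zero differential. Its underlying line bundle is $\det(\cX^\ev)^{-1}\otimes\det(\cX^\od)$.

\begin{thm}
\label{thm:inversion}
For any Koszul pair there are isomorphisms
\[
\sG\circ\sF\cong\cL\otimes(-),\qquad \sF\circ\sG\cong\cL\otimes(-)
\]
of endofunctors of $\cD^\co(\cT)$ and $\cD^\co(\cS)$ respectively. In particular, $\sF:\cD^\co(\cT)\to\cD^\co(\cS)$ is an equivalence of triangulated categories.
\end{thm}

\begin{proof}
By symmetry it suffices to construct the first isomorphism. Let $\cM$ be a $\cT$-dg-module.

\emph{First step: a change of variables.} The sheaf $\sG\sF(\cM)=\cT\otimes\cS\otimes\cM$ is a module over $\cT\otimes\cS\otimes\cT$. For $t$ in $\cT$ write $t'=t\otimes1\otimes1$ and $t''=1\otimes1\otimes t$. For $x$ in $\cX$ put $\bar x=x''-x'$. The differential of $\sG\sF(\cM)$ is
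\[
\partial=d+\bar e,\qquad\text{where}\quad \bar e=\sum_\alpha y_\alpha\bar x_\alpha .
\]
Let $\cK\cong\Sym(\cY\oplus\cX)$ be the subalgebra generated by $\cY$ and the elements $\bar x$. It is stable under $d$, since the constant terms of $dx''$ and $dx'$ cancel. We have $\cT\otimes\cS\otimes\cT=\cK\otimes\cT''$, and therefore
\[
\sG\sF(\cM)=\cK\otimes\cM,\qquad \partial=(d_\cK+\bar e)\otimes1+1\otimes d_\cM .
\]
In this description $x\in\cX$ acts on $\sG\sF(\cM)$ by $x'=1\otimes x-\bar x\otimes1$.

Let $\cK^{(j)}$ be the part of $\cK$ of polynomial degree $j$ in $\cY$. The $\cT$-submodules $G_j=\bigoplus_{i\leq j}\cK^{(i)}\otimes\cM$ satisfy the conditions of \S\ref{ss:trunc}, and $\gr\partial=\bar e\otimes1$.

\emph{Second step: the cohomology of $\bar e$.} For each $\alpha$, one of $y_\alpha,\bar x_\alpha$ is even and the other is odd. Call them $t_\alpha$ and $\theta_\alpha$ respectively. Locally, $(\cK,\bar e)$ is the tensor product of the complexes
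\[
\cO_X[t_\alpha]\xrightarrow{\ t_\alpha\theta_\alpha\ }\cO_X[t_\alpha]\,\theta_\alpha .
\]
Each of them is the direct sum of $\cO_X\theta_\alpha$ and a contractible complex. So $(\cK,\bar e)$ is locally the direct sum of a contractible complex and the line spanned by $\beta=\prod_\alpha\theta_\alpha$. This line is the globally defined subsheaf $\cL\subset\cK^{(r)}$, where $r$ is the rank of $\cX^\ev$.

It follows that $H^j=0$ for $j\neq r$, and that the inclusion $\cL\otimes\cM\subset Z_r$ induces an isomorphism of $\cO_X$-modules
\[
\iota:\cL\otimes\cM\xrightarrow{\ \sim\ }H^r=Z_r/B_{r-1}.
\]

\emph{Third step: $\iota$ is a morphism of dg-modules.} This can be checked locally. For $x\in\cX$, the element $\bar x\beta\in\cK^{(r)}$ is an $\bar e$-cocycle whose total polynomial degree differs from that of $\beta$. It is therefore an $\bar e$-coboundary. So $\bar x\otimes1$ acts by zero on $H^r$, and $\iota$ is $\cT$-linear.

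Next, we have
\[
\partial(\beta\otimes m)=d(\beta)\otimes m+(-1)^{|\beta|}\beta\otimes dm .
\]
The element $d(\beta)$ lies in $\cK^{(r-1)}\oplus\cK^{(r)}$. Let $\gamma$ be its component in $\cK^{(r)}$. By \eqref{eq:MC}, $d(\bar e)=h_\cT'-h_\cT''$ lies in $\cK^{(0)}$. Taking the component in $\cK^{(r+1)}$ of the identity
\[
0=d(\bar e\beta)=d(\bar e)\beta-\bar e\,d(\beta)
\]
gives $\bar e\gamma=0$. The parity of $\gamma$ is opposite to that of $\beta$, so $\gamma$ is an $\bar e$-coboundary. Thus $d(\beta)\otimes m\in B_{r-1}$, and $\iota$ commutes with the differentials.

We have obtained morphisms of dg-modules, functorial in $\cM$,
\[
\sG\sF(\cM)\longleftarrow Z_r\longrightarrow Z_r/B_{r-1}\cong\cL\otimes\cM .
\]
Both are invertible in $\cD^\co(\cT)$ by Lemma~\ref{lem:trunc}.
\end{proof}

Passing to Verdier quotients, we obtain a description of the whole derived category.

\begin{cor}
If $h_\cS=0$, then $\sF$ identifies $\cD(\cS)$ with the quotient of $\cD^\co(\cT)$ by the subcategory of those $\cM$ for which $\sF(\cM)$ is acyclic.
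\end{cor}

\begin{remark}
(1) One cannot replace $\cD^\co$ by $\cD$ in Theorem~\ref{thm:inversion}. For $\cT=k[x]$, with $k$ a field, the dg-module $\sF(k[x,x^{-1}])$ is acyclic.

(2) The category $\cD^\co(\cT)$ depends on the complex $\cX$, and not only on its quasi-isomorphism class. Take $\cX=(\Q\xrightarrow{1}\Q)$ in degrees $0,1$, with $\Gamma=\Z$. Then $\cT$ and $\cS$ are both the de Rham complex of the affine line, and their derived categories are $\cD(\Q)$. Their coderived categories are the derived category of $D$-modules on the line \cite[Appendix~B]{Po}.
\end{remark}

\subsection{Coherent modules}

Assume that $X$ is Noetherian. Then every quasi-coherent sheaf on $X$ is the union of its coherent subsheaves \cite[Proposition~15.4]{LMB}. Let $\cD^\coh(\cA)\subset\cD^\co(\cA)$ be the strictly full triangulated subcategory generated by the coherent dg-modules.

\begin{thm}
\label{thm:coherent}
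If $\cM$ is a coherent $\cT$-dg-module, then $\sF(\cM)$ has a coherent dg-submodule with coacyclic quotient. The same holds for $\sG$. In particular, $\sF$ restricts to an equivalence $\cD^\coh(\cT)\xrightarrow{\sim}\cD^\coh(\cS)$.
\end{thm}

\begin{proof}
Choose an $\cO_X$-coherent graded subsheaf $V\subset\cM$ which generates $\cM$ over $\cT$. Let $\cT^{\leq j}$ be the part of $\cT$ of polynomial degree at most $j$, and set
\[
F_j=\cT^{\leq j}\cdot V+\cT^{\leq j-1}\cdot dV .
\]
These subsheaves are $\cO_X$-coherent, they exhaust $\cM$, and $\cX\cdot F_j\subset F_{j+1}$. The $\cT$-module $\gr\cM=\bigoplus_jF_j/F_{j-1}$ is generated by the images of $V$ and $dV$.

The derivation $d$ preserves $\cT^{\leq j}$, and $d^2V=h_\cT V\subset\cT^{\leq1}V$. Hence $dF_j\subset F_{j+1}$. The induced map $\delta:\gr_j\cM\to\gr_{j+1}\cM$ is odd and $\cT$-linear. Indeed, for $x\in\cX$ and $m\in F_j$, the term $d(x)m$ in the Leibniz rule lies in $F_{j+1}$, so it vanishes in $\gr_{j+2}\cM$.

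We apply \S\ref{ss:trunc} to $\sF(\cM)$ with $G_j=\cS\otimes F_j$. The associated graded complex is
\[
(\cS\otimes\gr\cM,\ 1\otimes\delta+e).
\]
It is a locally finitely generated module over the locally Noetherian algebra $\cS\otimes\cT$, and its differential is linear over this algebra. So $H=\bigoplus_jH^j$ is locally finitely generated over $\cS\otimes\cT$.

Let $x_\alpha$ be an even local basis vector. The odd derivation $\partial/\partial y_\alpha$ of $\cS$ anticommutes with $1\otimes\delta$, and its anticommutator with $e$ is $x_\alpha$. Thus $\cX^\ev$ acts by zero on $H$. Since $\bigwedge(\cX^\od)$ is finite over $\cO_X$, the module $H$ is locally finitely generated over $\cS$.

Now $\cS$ preserves each $H^j$ and $X$ is quasi-compact. Hence there is an $m$ such that $H^j=0$ for $j>m$. By Lemma~\ref{lem:trunc}, $\sF(\cM)/Z_m$ is coacyclic. The dg-module $Z_m$ is coherent, because it is contained in $\cS\otimes F_m$.

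The case of $\sG$ is symmetric, and the last assertion follows from Theorem~\ref{thm:inversion}.
\end{proof}

\subsection{Application to intersections of subbundles}

Take $\Gamma=\Z^2$, and let $\cX$ be a complex in degrees $-1,0$ and weight $1$. The regrading $\xi(\cN)^i_j=\cN^{i-2j}_j$ identifies $\cS$-dg-modules with dg-modules over $\cR=\Sym(\cY[2])$. The complex $\cY[2]$ also lives in degrees $-1,0$.

\begin{cor}
\label{cor:two-term}
If $X$ is a Noetherian scheme or algebraic stack, then $\xi\circ\sF$ gives rise to a covariant equivalence $\cD^\fg(\cT)\cong\cD^\fg(\cR)$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:coherent}, it suffices to show that $\cD^\coh(\cA)\to\cD^\fg(\cA)$ is an equivalence for $\cA=\cT$ and $\cA=\cR$. The algebra $\cA$ is bounded, non-positively graded, and finite over $\cA^0$. In particular the canonical truncations $\tau_{\leq i}$ are dg-submodules, and coherent dg-modules are bounded.

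An acyclic dg-module which is bounded below is coacyclic, by Lemma~\ref{lem:trunc}(2) applied to the filtration by cohomological degree. Let $\cM$ be bounded below and $\cN$ acyclic. A morphism $\cN\to\cM$ in $\cD^\co(\cA)$ is given by a diagram $\cN\leftarrow\cN'\to\cM$ with $\cN'$ acyclic. For $i\ll0$ the second arrow factors through the coacyclic dg-module $\cN'/\tau_{\leq i}\cN'$, so the morphism is zero.

Thus $\cD^\coh(\cA)$ is right orthogonal to the acyclic objects, and it embeds fully faithfully in $\cD(\cA)$. Its image lies in $\cD^\fg(\cA)$. Conversely, an object of $\cD^\fg(\cA)$ is a finite iterated extension of its shifted cohomology sheaves, which are coherent dg-modules.
\end{proof}

Let $F_1,F_2$ be subbundles of a vector bundle $E$, and take $\cX=(\cF_1^\perp\to\cF_2^\vee)$. In the notation of \cite[\S1.9]{MR2}, Corollary~\ref{cor:two-term} reads
\[
\cD^{\mathrm c}_{\Gm}(F_1\rcap_EF_2)\ \cong\ \cD^{\mathrm c}_{\Gm}(F_1^\perp\rcap_{E^*}F_2^\perp).
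\]
This is a covariant form of \cite[Theorem~1.9.3]{MR2}, for which the base need not be separated or finite-dimensional, and need not have a dualizing complex.

\section{Contravariant duality and coherent models}

\subsection{Statement}
\label{ss:K}

From now on $X$ is a nice scheme and $\Gamma=\Z^2$. We let $\cX$ be a finite complex of vector bundles in non-positive degrees and weight $1$, and we use the Koszul pair of Example~\ref{ex:pairs}(1).

Represent $\Omega$ by a bounded complex $\cI$ of injective quasi-coherent sheaves, and put $\DD=\sHom_{\cO_X}(-,\cI)$. This functor is exact and preserves acyclic complexes. As in \cite[\S1.5]{MR2}, objects of derived categories may be represented by sheaves of dg-modules of which only the cohomology is quasi-coherent.

Let $\cD^\bc_+(\cT)\subset\cD(\cT)$ consist of the objects whose cohomology is bounded and coherent in each weight, and vanishes in weights $\ll0$. Define $\cD^\bc_-(\cS)$ in the same way, with vanishing in weights $\gg0$. These categories contain $\cD^\fg(\cT)$ and $\cD^\fg(\cS)$ respectively. We use the following result \cite[Theorems~1.4.1 and~1.6.1]{MR2}: the formula
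\[
K_\Omega(\cM)=\sF(\DD\cM)=(\cS\otimes\DD\cM,\ d+e)
\]
defines an equivalence $\cD^\bc_+(\cT)\xrightarrow{\sim}\cD^\bc_-(\cS)^\op$, whose inverse sends $\cN$ to $\DD(\cT^\vee\otimes\cN)=\cT\otimes\DD\cN$ with its Koszul differential $d\pm e$.

The two signs are exchanged by the automorphism $x\mapsto-x$ of $\cT$, which has no effect on finiteness conditions. Our arguments below do not use the degrees in which $\cX$ lives. Hence what we prove for $K_\Omega$ also holds for $K_\Omega^{-1}$, by exchanging $\cT$ with $\cS$ and reversing the weights. The results apply equally to the regraded duality $\kappa_\Omega=\xi\circ K_\Omega$ of \cite[\S1.7]{MR2}.

\begin{thm}
\label{thm:models}
An object $\cM$ of $\cD^\bc_+(\cT)$ is isomorphic to a coherent $\cT$-dg-module if and only if $K_\Omega(\cM)$ is isomorphic to a coherent $\cS$-dg-module.
\end{thm}

\subsection{Proof of Theorem~\ref{thm:models}}

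By symmetry it suffices to prove the ``only if'' part. Let $\cM$ be coherent. Each $\cM_j$ is then $\cO_X$-coherent, so $\DD\cM$ is quasi-coherent. Write
\[
\cS\otimes\DD\cM=\bigoplus_pE^p,\qquad E^p=\bigoplus_{i-j=p}\cS\otimes\sHom_{\cO_X}(\cM_j,\cI^i).
\]
The differentials of $\cS$ and $\cM$ make each $E^p$ an $\cS$-dg-module. The remaining part $\delta=d_\cI+e$ of the differential maps $E^p$ to $E^{p+1}$. Thus $K_\Omega(\cM)$ is the totalization of a complex $(E^\bullet,\delta)$ of $\cS$-dg-modules. We have $E^p=0$ for $p\gg0$, and only finitely many $p$ contribute to a given weight.

We claim that $\bigoplus_pH^p(E^\bullet,\delta)$ is locally finitely generated over $\cS$. This assertion concerns only the graded $\cT$-module underlying $\cM$, on which $E^\bullet$ depends in an exact way. Filtering this module by the powers of the nilpotent ideal generated by $\cX^\od$, we may assume for the claim that $\cX^\od\cM=0$. Then
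\[
(\cS\otimes\DD\cM,\ \delta)\cong\mathrm{S}(\cY^\ev)\otimes\DD(C),
\]
where $C=\bigwedge(\cY^\od)^\vee\otimes\cM$ is the usual Koszul complex of the $\mathrm{S}(\cX^\ev)$-module $\cM$. The cohomology of $C$ is locally finitely generated over $\mathrm{S}(\cX^\ev)$ and killed by $\cX^\ev$, so it is $\cO_X$-coherent. Since $\Omega$ is dualizing, the cohomology of $\DD(C)$ is $\cO_X$-coherent too. This proves the claim.

By the claim, each $H^p(E^\bullet,\delta)$ is coherent over $\cS$, and it vanishes for $p$ less than some $p_0$. Let $\bar E^\bullet$ be the quotient complex
\[
E^{p_0}/\delta E^{p_0-1}\to E^{p_0+1}\to E^{p_0+2}\to\cdots ,
\]
which is bounded. Every quasi-coherent $\cS$-dg-module is the filtered union of its coherent dg-submodules. So, by descending induction on $p$, we can choose coherent dg-submodules $W^p\subset\bar E^p$ such that
\[
\delta W^p=W^{p+1}\cap\delta\bar E^p
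\]
and such that $W^p\cap\ker\delta$ surjects onto $H^p(\bar E^\bullet,\delta)$.

The maps $E^\bullet\to\bar E^\bullet\leftarrow W^\bullet$ are quasi-isomorphisms for $\delta$. In each weight they involve finitely many $p$, so they induce quasi-isomorphisms of totalizations. The totalization of $W^\bullet$ is coherent. \qed

\section{Contravariant duality and finite generation of cohomology}

\subsection{Statement}

We keep the setting of \S\ref{ss:K}, and consider two conditions on $(X,\cX)$:
\begin{enumerate}
\item[(a)] $N\cdot d^\ev=0$ for some integer $N\geq1$;
\item[(b)] $X$ is a $\Q$-scheme and $\operatorname{coker}(d^\ev)$ is locally free.
\end{enumerate}
Up to sign, the map $d^\ev$ for $\cY$ is the transpose of the map $d^\ev$ for $\cX$. So each condition holds for $\cX$ if and only if it holds for $\cY$.

\begin{thm}
\label{thm:fg}
The following are equivalent.
\begin{enumerate}
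\item $K_\Omega$ restricts to an equivalence $\cD^\fg(\cT)\xrightarrow{\sim}\cD^\fg(\cS)^\op$.
\item $\cH(\cT)$ and $\cH(\cS)$ are locally finitely generated $\cO_X$-algebras.
\end{enumerate}
They hold under either of the conditions {\rm(a)} and {\rm(b)}. Conversely, if they hold and $X$ is reduced and connected, then {\rm(a)} or {\rm(b)} holds.
\end{thm}

In (1) we do not assume that the two full subcategories are triangulated. That follows from (2), since the cohomology algebras are then locally Noetherian.

\subsection{Koszul objects}
\label{ss:koszul}

In this subsection $X=\operatorname{Spec}A$, and we identify quasi-coherent sheaves with $A$-modules. We call a dg-module \emph{finite} if its total cohomology is finitely generated over $A$. An object of $\cD^\bc_+(\cT)$ or $\cD^\bc_-(\cS)$ is finite if and only if it is acyclic in all but finitely many weights.

Let $z=(z_1,\dots,z_k)$ be even homogeneous cocycles of positive weight in $\cT$. The polynomial ring $A[z]$ acts on every $\cT$-dg-module $\cM$. Let $\cM\kos z$ be the iterated cone of the multiplications by $z_1,\dots,z_k$. The following lemma is standard (cf.~\cite{Pl}). It has an evident analogue for $\cS$.

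\begin{lem}
\label{lem:koszul}
For $\cM$ in $\cD^\bc_+(\cT)$, the $A[z]$-module $\cH(\cM)$ is finitely generated if and only if $\cM\kos z$ is finite.
\end{lem}

\begin{proof}
Up to shifts, there is an exact sequence of $A[z]$-modules
\[
0\to\cH(\cM)/z_1\cH(\cM)\to\cH(\cM\kos z_1)\to\ker\bigl(z_1|_{\cH(\cM)}\bigr)\to0 .
\]
If $\cH(\cM)$ is finitely generated then so is $\cH(\cM\kos z_1)$, as $A[z]$ is Noetherian. The converse follows from the graded Nakayama lemma. By induction, $\cH(\cM)$ is finitely generated over $A[z]$ if and only if $\cH(\cM\kos z)$ is. The latter module is killed by every $z_i$.
\end{proof}

Since odd classes have square zero, $\cH(\cT)$ is a finitely generated $A$-algebra if and only if it is a finitely generated $A[z]$-module for some such $z$.

\begin{prop}
\label{prop:sufficient}
Assume that the terms of $\cX$ are free, and that $\cH(\cT)$ and $\cH(\cS)$ are finitely generated $A$-algebras. Then $K_\Omega$ sends $\cD^\fg(\cT)$ into $\cD^\fg(\cS)^\op$.
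\end{prop}

\begin{proof}
Choose families of cocycles $z$ in $\cT$ and $u$ in $\cS$ such that $\cH(\cT)$ is finitely generated over $A[z]$ and $\cH(\cS)$ over $A[u]$. Let $\cM$ be in $\cD^\fg(\cT)$. By Lemma~\ref{lem:koszul}, it suffices to show that $K_\Omega(\cM)\kos u$ is finite.

\emph{First step: reduction to a tensor product.} The $\cS$-dg-module $Q=\cS\kos u$ is finite by Lemma~\ref{lem:koszul}. Its weight components are bounded complexes of finite free $A$-modules. So for some $m$ the complexes $Q_j$ with $j<-m$ are contractible. They form a dg-submodule $Q'$, and $\bar Q=Q/Q'$ is free of finite rank over $A$.

In each weight, $(Q'\otimes\DD\cM,d+e)$ has a finite filtration with quotients $Q'_i\otimes(\DD\cM)_j$. It is therefore acyclic, and we get a quasi-isomorphism
\[
K_\Omega(\cM)\kos u=(Q\otimes\DD\cM,\ d+e)\longrightarrow(\bar Q\otimes\DD\cM,\ d+e)\cong\DD(P\otimes_\cT\cM),
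\]
where
\[
P=(\bar Q^\vee\otimes\cT,\ d-e).
\]
It remains to prove that $P\otimes_\cT\cM$ is finite.

\emph{Second step: $P$ is finite.} By the same filtration argument, the inclusion $P\to(Q^\vee\otimes\cT,d-e)$ is a quasi-isomorphism. Its target is a finite iterated extension of shifts of $(\cS^\vee\otimes\cT,d-e)$. We check that this last complex has cohomology $A$ (compare \cite[Proposition~1.3.1]{MR2}). In each weight it is a finite double complex, so it suffices to consider the differential $e$. For this differential it is a tensor product of complexes of the forms
\[
A[t]\xrightarrow{\ t\ }A[t]\qquad\text{and}\qquad A[t]^\vee\xrightarrow{\ t\ }A[t]^\vee .
\]
Each of these is homotopy equivalent to $A$, placed in weight $0$.

\emph{Third step: conclusion.} Order a homogeneous basis of $\bar Q^\vee$ by increasing weight, and within each weight by decreasing degree. Then $d-e$ sends each basis vector into the $\cT$-span of the preceding ones. So $P$ has a finite filtration by dg-submodules, split as a filtration of graded modules, whose quotients are shifts of $\cT$. This has two consequences.

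First, $P\otimes_\cT\cM$ is a finite iterated extension of shifts of $\cM$, so its cohomology is finitely generated over $A[z]$.

Second, $\mathrm{Hom}_\cT(P,P)$ is a finite iterated extension of shifts of $P$, so it is finite. For $l\gg0$ the endomorphism $z_i^l$ of $P$ is therefore null-homotopic, because its weight is large. Hence $z_i^l$ kills $\cH(P\otimes_\cT\cM)$.

Together these facts show that $\cH(P\otimes_\cT\cM)$ is finitely generated over $A$.
\end{proof}

\subsection{Cohomology of symmetric algebras}

The three lemmas of this subsection hold for any finite complex of vector bundles on a Noetherian scheme. In particular they also apply to $\cY$ and $\cS$.

\begin{lem}
\label{lem:ab}
Under {\rm(a)} or {\rm(b)}, the $\cO_X$-algebra $\cH(\cT)$ is locally finitely generated.
\end{lem}

\begin{proof}
We may assume that $X=\operatorname{Spec}A$ and that the terms of $\cX$ are free. Under (a), let $x_1,\dots,x_r$ be a homogeneous basis of $\cX^\ev$. Then $d(x_i^N)=Nx_i^{N-1}dx_i=0$. So $\cT$ is a finitely generated module over $A[x_1^N,\dots,x_r^N]$, and its differential is linear over this ring. Hence $\cH(\cT)$ is a finitely generated module over it too.

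Under (b), the kernel and the image of $d^\ev$ are direct summands. Choose a graded complement $C$ of the kernel in $\cX^\ev$. The subcomplex $\cX''=C\oplus dC$ is contractible and degreewise split, so $\cX\cong\cX'\oplus\cX''$ as complexes, where $d^\ev=0$ on $\cX'$. As $\Q\subset A$, the positive symmetric powers of $\cX''$ are direct summands of its tensor powers, hence contractible. Thus $\cH(\cT)\cong\cH(\Sym(\cX'))$, and case (a) applies.
\end{proof}

For the converse we use the following property, which passes to open and to closed subschemes of $X$.
\begin{enumerate}
\item[$(*)$] For every integral closed subscheme $Z\subset X$, the $\cH(\cT)$-module $\cH(\cT\otimes\cO_Z)$ is locally finitely generated.
\end{enumerate}

\begin{lem}
\label{lem:necessary}
If $X$ is reduced and connected and $(*)$ holds, then {\rm(a)} or {\rm(b)} holds.
\end{lem}

\begin{proof}
\emph{First case: $X$ is integral.} Assume that (a) fails. Then the function field of $X$ has characteristic $0$, and the generic rank $\rho$ of $d^\ev$ is positive. We will show that at every point $s$ the residue field $k(s)$ has characteristic $0$ and $d^\ev\otimes k(s)$ has rank $\rho$. Since $X$ is reduced, this gives (b).

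We may assume that $s$ is not the generic point. By \cite[7.1.7]{EGA} there is a discrete valuation ring $V$ which dominates $\cO_{X,s}$ and has the same field of fractions. Let $k$ be its residue field. Property $(*)$ for the closure of $s$ shows that $\cH(\cT\otimes k(s))$ is finitely generated over $\cH(\cT)_s$. Hence
\[
\cH(\cT\otimes k)=\cH(\cT\otimes k(s))\otimes_{k(s)}k
\]
is finitely generated over $\cH(\cT\otimes V)$.

The complex $\cX\otimes V$ is a direct sum of shifts of $V$ and of complexes $V\xrightarrow{f}V$ with $f\neq0$. Exactly $\rho$ of the latter start in even degree. The symmetric algebra of such a summand is
\[
B=V[t]\oplus V[t]\theta,\qquad dt=f\theta,
\]
with $t$ even and $\theta$ odd. It is a retract of the dg-algebra $\cT\otimes V$. So $\cH(B\otimes_Vk)$ is finitely generated over $\cH(B)$.

We have $d(t^n)=nft^{n-1}\theta$, and $nf\neq0$ in $V$ for $n\geq1$. So the even part of $\cH(B)$ is $V$. Products of two odd classes vanish, since $\theta^2=0$. It follows that the even part of $\cH(B\otimes_Vk)$ is finite-dimensional over $k$. But this space has as a basis the monomials $t^n$ such that $nf=0$ in $k$. Therefore $k$ has characteristic $0$ and $f$ is a unit. This holds for each of the $\rho$ summands, which proves our assertion about $s$.

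\emph{General case.} By the first case, each irreducible component of $X$, with its reduced structure, satisfies (a) or (b). If all of them satisfy (a), then so does $X$, being reduced. Otherwise some component is a $\Q$-scheme on which $d^\ev$ has constant rank $\rho>0$. Any component which meets it has a point of characteristic $0$ where $d^\ev$ has rank $\rho$. Such a component does not satisfy (a), so it satisfies (b) with the same rank. By connectedness this is true of all components, and $X$ satisfies (b).
\end{proof}

\begin{lem}
\label{lem:star}
If $(*)$ holds, then the $\cO_X$-algebra $\cH(\cT)$ is locally finitely generated.
\end{lem}

\begin{proof}
We may assume that $X=\operatorname{Spec}A$. Let $Z$ be an irreducible component with its reduced structure. By Lemmas~\ref{lem:necessary} and~\ref{lem:ab}, the algebra $H_Z=\cH(\cT\otimes\cO_Z)$ is Noetherian.

Let $J\subset H_Z$ be the ideal generated by the classes of positive weight in $\cH(\cT)$. By $(*)$, $H_Z/J$ is finitely generated over $A$. The ideal $J$ is generated by finitely many homogeneous classes from $\cH(\cT)$, and the odd ones have square zero. So there is a finite family $z$ of even homogeneous cocycles of positive weight in $\cT$ such that $H_Z/zH_Z$ is finitely generated over $A$. By the graded Nakayama lemma, $H_Z$ is finitely generated over $A[z]$. Enlarging $z$, we may assume that this holds for all components $Z$.

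By Lemma~\ref{lem:koszul}, there is an $m$ such that $(\cT\kos z)_j\otimes\cO_Z$ is acyclic for all $j>m$ and all $Z$. For $j>m$, then, $(\cT\kos z)_j$ is a bounded complex of finitely generated projective $A$-modules whose fibers are all acyclic. So it is acyclic. Thus $\cT\kos z$ is finite, and $\cH(\cT)$ is finitely generated over $A[z]$ by Lemma~\ref{lem:koszul}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fg}}

The formula for $K_\Omega$ commutes with restriction to open subschemes. So (2) implies (1), by Proposition~\ref{prop:sufficient} and its analogue for $K_\Omega^{-1}$.

Assume (1), and let $Z\subset X$ be an integral closed subscheme. Place $\DD\cO_Z$ in weight $0$, with $\cX$ acting by zero. This is an object of $\cD^\fg(\cT)$, and $K_\Omega(\DD\cO_Z)\cong\cS\otimes\cO_Z$. Hence $(*)$ holds for $\cS$. The same argument with $K_\Omega^{-1}$ shows that $(*)$ holds for $\cT$. Lemma~\ref{lem:star} now gives (2). If $X$ is reduced and connected, Lemma~\ref{lem:necessary} gives (a) or (b).

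Finally, each of (a) and (b) implies (2), by Lemma~\ref{lem:ab} applied to $\cX$ and to $\cY$. \qed

\subsection{Two examples}

We first make the failure of finite generation explicit. Let $X=\operatorname{Spec}\Q[a]$, and let $\cX=(\cO_X\xrightarrow{a}\cO_X)$ in degrees $-2,-1$. Then $\cS=\Q[a,y]\otimes_\Q\bigwedge(\eta)$ with $dy=a\eta$, and the even part of $\cH(\cS)$ is $\Q[a]$. The skyscraper sheaf at $a=0$ lies in $\cD^\fg(\cT)$. Its image under $K_\Omega$ is a shift of $\cS/a\cS$, whose differential is zero. This dg-module is coherent, in accordance with Theorem~\ref{thm:models}, but its cohomology is not finitely generated over $\cH(\cS)$.

The second example shows that reducedness is needed in the last assertion of Theorem~\ref{thm:fg}. Let $A=\Q[a,b]/(a^2,b^2)$, and let
\[
\cX=\bigl(A\theta\xrightarrow{\ a\ }Ax\xrightarrow{\ ab\ }A\zeta\xrightarrow{\ b\ }Ax'\bigr)
\]
in degrees $-3,\dots,0$. Neither (a) nor (b) holds. However, $x'$ and $x^2-2b\,\theta\zeta$ are cocycles, and $\cT$ is a finitely generated module over the subalgebra that they generate. So $\cH(\cT)$ is a finitely generated $A$-algebra. Up to signs and an even shift, $\cY$ is the same complex with $a$ and $b$ exchanged. Hence $\cH(\cS)$ is finitely generated as well, and $K_\Omega$ restricts to an equivalence $\cD^\fg(\cT)\cong\cD^\fg(\cS)^\op$.

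\begin{thebibliography}{MR2}

\bibitem[AG]{AG} D.~Arinkin, D.~Gaitsgory, \emph{Singular support of coherent sheaves and the geometric Langlands conjecture}, Selecta Math. \textbf{21} (2015), 1--199.

\bibitem[BGG]{BGG} I.~N.~Bernstein, I.~M.~Gelfand, S.~I.~Gelfand, \emph{Algebraic bundles over $\mathbb{P}^n$ and problems of linear algebra}, Funct. Anal. Appl. \textbf{12} (1978), 212--214.

\bibitem[Ch]{Ch} H.~Chen, \emph{Categorical cyclic homology and filtered $\mathcal{D}$-modules on stacks: Koszul duality}, arXiv:2301.06949.

\bibitem[De]{De} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem[EFS]{EFS} D.~Eisenbud, G.~Fl{\o}ystad, F.-O.~Schreyer, \emph{Sheaf cohomology and free resolutions over exterior algebras}, Trans. Amer. Math. Soc. \textbf{355} (2003), 4397--4426.

\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique II}, Publ. Math. IH\'ES \textbf{8} (1961).

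\bibitem[GS]{GS} J.~P.~C.~Greenlees, G.~Stevenson, \emph{Morita theory and singularity categories}, Adv. Math. \textbf{365} (2020); arXiv:1702.07957.

\bibitem[Hr]{Hr} Y.~Hirano, \emph{Derived Kn\"orrer periodicity and Orlov's theorem for gauged Landau--Ginzburg models}, Compos. Math. \textbf{153} (2017), 973--1007.

\bibitem[Hs]{Hs} I.~Hisamichi, \emph{Koszul duality for symmetric algebras and derived loop spaces}, arXiv:2609.18115.

\bibitem[Is]{Is} M.~U.~Isik, \emph{Equivalence of the derived category of a variety with a singularity category}, Int. Math. Res. Not. (2013), 2787--2808.

\bibitem[Ka]{Ka} M.~Kapranov, \emph{On DG-modules over the de Rham complex and the vanishing cycles functor}, Lecture Notes in Math. \textbf{1479}, Springer, 1991, 57--86.

\bibitem[LMB]{LMB} G.~Laumon, L.~Moret-Bailly, \emph{Champs alg\'ebriques}, Springer, 2000.

\bibitem[Ma]{Ma} Yu.~I.~Manin, \emph{Gauge field theory and complex geometry}, Springer, 1988.

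\bibitem[MR2]{MR2} I.~Mirkovi\'c, S.~Riche, \emph{Linear Koszul duality II -- Coherent sheaves on perfect sheaves}, J. London Math. Soc. \textbf{93} (2016), 1--24. Numbered references are to arXiv:1301.3924.

\bibitem[Pl]{Pl} J.~Pollitz, \emph{Cohomological supports over derived complete intersections and local rings}, arXiv:1912.12009.

\bibitem[Po]{Po} L.~Positselski, \emph{Two kinds of derived categories, Koszul duality, and comodule-contramodule correspondence}, Mem. Amer. Math. Soc. \textbf{212} (2011), no.~996.

\end{thebibliography}

\end{document}
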